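# Global structure of a many-wormhole cosmos and its horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Kastor-Traschen solutions with any number $n$ of arbitrarily placed centres and total mass below the extreme value. We prove that:
(i) each of the $2n+1$ horizons bounding the Kastor-Traschen chart has an explicit Hölder exponent, which is generically optimal;
(ii) the inner horizons are $C^2$, although they have been thought to carry a curvature singularity;
(iii) a contracting and an expanding chart join into a closed cosmos with $n$ Wheeler wormholes, whose space is a connected sum of $n$ copies of $S^2\times S^1$;
(iv) the Cauchy development of this space has bounded curvature invariants, and all of its incomplete causal geodesics continue across a $C^2$ Cauchy horizon.

## I. Introduction

Brill and Hayward (1993) sorted the spherical Einstein-Maxwell solutions with $\Lambda>0$ into five types of global structure. Their generic black hole closes up into a cosmos of spatial topology $S^2\times S^1$, in which source-free electric flux circulates through a wormhole, as Wheeler (1962) envisaged. They knew of no other explicit spacetime of this kind without external fields, and offered their analysis as a step towards the multi-centre solutions of Kastor and Traschen (1993).

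The closest later work is that of Brill, Horowitz, Kastor and Traschen (1994), reviewed by Brill (1995). These authors located the horizons, found the powers of affine parameter that spoil their smoothness, and observed that contracting and expanding charts can be matched locally. They concluded that the metric is at least $C^2$ at the cosmological and white-hole horizons, but generically has divergent tidal curvature at the inner horizons. We will see that the last conclusion fails for every hole below the extreme mass. To our knowledge, the charts have not previously been assembled into a closed cosmos with a known Cauchy development.

Smooth but non-explicit cosmologies with many holes have been obtained by gluing near future infinity (Hintz 2021, Verlemann 2025). The exact wormhole of Schein and Aichelburg (1996) requires charged shells and has closed timelike curves. Our local method follows Candlish and Reall (2007) in using Gaussian null coordinates. Li (2026) used such coordinates to find the optimal Hölder class of the spherical McVittie horizon; the fractional series, the reflection across the horizon and the tidal obstruction below all have counterparts there.

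Section II continues the solutions across their horizons. Section III constructs the closed cosmos and finds its domain of dependence, and Section IV treats its curvature and geodesics. Section V shows that no other charts improve the differentiability.

## II. Horizons and continuation

Put $H=\sqrt{\Lambda/3}$. For masses $m_i>0$ at distinct points $\mathbf x_i\in\mathbb R^3$, the Kastor-Traschen metric and Maxwell field are
$$g=-\frac{d\sigma^2}{H^2U^2}+U^2d\mathbf x^2,\qquad \mathcal F=\frac{d\phi\wedge d\sigma}{HU^2},\qquad U=\phi+\sigma,\qquad \phi=\sum_{i=1}^n\frac{m_i}{r_i},\tag{1}$$
where $r_i=|\mathbf x-\mathbf x_i|$. The total mass is $M=\sum m_i$.

A *patch* is the region $U>0$, $r_i>0$. It is *contracting* if $\sigma$ decreases to the future and *expanding* otherwise. Time directions in a single patch refer to the contracting orientation. The metric $\sigma^{-2}g$ is analytic in $1/\sigma$ at $\sigma=\infty$. This boundary is $\Im^-$ for a contracting patch and $\Im^+$ for an expanding one.

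A patch has $n+1$ ends. At a centre, take polar coordinates $(r,\theta)$ about $\mathbf x_i$ and set $m=m_i$, $z=r$, $\varepsilon=1$. At infinity, take them about the centre of mass and set $m=M$, $z=1/r$, $\varepsilon=-1$. In both cases
$$\phi=c+\frac{m+w}{r},\qquad w=\sum_{k\ge2}z^kY_k(\theta),\qquad \nabla^2Y_k=-k(k-\varepsilon)Y_k,\tag{2}$$
with $c$ constant, and $c=0$ at infinity. Here $\nabla$ refers to the unit sphere, with metric $\Omega_{AB}$. Thus $Y_2$ is a dipole at a centre and a quadrupole at infinity.

With $y=\ln r$, $R=m+r(c+\sigma)$ and $W=rU=R+w$,
$$g=-\frac{\omega^2}{H^2W^2}+W^2(dy^2+d\Omega^2),\qquad \omega=r\,d\sigma=dR-(R-m)\,dy.\tag{3}$$
For $w=0$ this is the spherical solution with charge equal to mass. Its horizon radii are
$$R_-=\frac{\sqrt{1+4Hm}-1}{2H},\qquad R_+=\frac{1-\sqrt{1-4Hm}}{2H},\qquad R_c=\frac{1+\sqrt{1-4Hm}}{2H},$$
and the extreme mass is $1/4H$. The horizons bounding the patch lie at $z=0$, $R=R_0$, as in the table. The sign $\eta$ is $+1$ for a past boundary and $-1$ for a future boundary.

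| horizon | $\varepsilon$ | $\eta$ | $R_0$ | range | $\nu$ | $\mu$ |
|---|---|---|---|---|---|---|
| cosmological | $-1$ | $-1$ | $R_c$ | $4HM<1$ | $(1-4HM)^{-1/2}$ | $2\nu$ |
| outer | $1$ | $1$ | $R_+$ | $4Hm_i<1$ | $(1-4Hm_i)^{-1/2}$ | $2\nu+1$ |
| inner | $1$ | $-1$ | $R_-$ | $4Hm_i<3$ | $(1+4Hm_i)^{-1/2}$ | $3\nu$ |

In every case
$$\varepsilon(R_0-m)=\eta HR_0^2,\qquad 1/\nu=\varepsilon-2\eta HR_0,\qquad 2\nu>1,\tag{4}$$
and $\kappa=H/\nu$ is the surface gravity. We write $C^\mu$ for $C^{j,\mu-j}$, where $j<\mu\le j+1$.

**Theorem 1.** *Each horizon in the table can be attached to the patch as a null boundary $\mathbb R\times S^2$. A contracting and an expanding patch can be joined along horizons of the same type and the same $m$, so that $g$ is $C^\mu$ and $\mathcal F$ is $C^{2\nu-1}$. The Einstein-Maxwell equations hold across the join, in the sense of distributions where necessary.*

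In particular, an inner horizon has $\mu>2$ whenever $4Hm_i<5/4$.

To prove the theorem we construct null geodesics leaving the horizon. For a causal geodesic with affine parameter $\lambda$ and squared tangent $-N$, put $E=|\dot\sigma|/HU^2$. The geodesic equations of (1) are
$$\dot E=\pm H\left(2UE^2-\frac NU\right),\qquad \frac{d}{d\lambda}(U^2\dot{\mathbf x})=\left(2UE^2-\frac NU\right)\operatorname{grad}\phi,\tag{5}$$
with the upper sign if $\lambda$ increases to the future.

Take $N=0$ and an affine parameter $s$ increasing away from the horizon. Write the unit direction of $\dot{\mathbf x}$ as $\varepsilon\beta\,\theta+q$, with $q$ tangent to the sphere and $\beta=\sqrt{1-|q|^2}$. Put $D=s\,d/ds$, $G=sE/r$ and $\tilde m=m+w-\varepsilon z\partial_zw$. Then (5) becomes
$$\begin{aligned}
&D\ln z=\beta G,\qquad D\theta=Gq,\\
&DR=G[\varepsilon\beta(R-m)-\eta HW^2],\qquad DG=G[1+G(2\eta HW-\varepsilon\beta)],\\
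&\nabla_Dq=G\left[-\varepsilon\beta q+2W^{-1}\big(\nabla w+(\varepsilon\beta\tilde m-q\cdot\nabla w)q\big)\right].
\end{aligned}\tag{6}$$
Introduce a label $v\in\mathbb R$, and set $\xi=sv$ and $\zeta=s^\nu$. For $w=0$, a solution has $q=0$, constant $\theta$ and
$$\bar R=R_0-\kappa\xi,\qquad \bar z=\zeta(1+\eta H^2\xi)^{-\nu},\qquad \bar G=\nu(1+\eta H^2\xi)^{-1}.\tag{7}$$

Let $Z=(\hat R,\hat G,\hat z,\hat\theta,q)$ be the deviation from (7), with $\hat z=\ln(z/\bar z)$. Linearizing (6) in $Z$ and $w$ at $\xi=0$, and using (4), gives
$$\begin{aligned}
&D\hat R=\hat R+(1-\varepsilon\nu)w,\qquad Dq=q+2\nu R_0^{-1}\nabla w,\\
&D\hat G=-\hat G+2\eta H\nu^2(\hat R+w),\qquad D\hat z=\hat G,\qquad D\hat\theta=\nu q.
\end{aligned}\tag{8}$$
The full system therefore has the form $(D-L)Z=\mathcal N(\xi,\zeta,Z)$, where $L$ is a constant matrix with eigenvalues $0,\pm1$. The function $\mathcal N$ is analytic, with $\mathcal N(\xi,\zeta,0)=O(\zeta^2)$ and $\partial_Z\mathcal N(0,0,0)=0$.

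Consider the Banach algebra of series $\sum_{j\ge0,\,k\ge2}Z_{jk}\xi^j\zeta^k$ with norm $\sum|Z_{jk}|\delta^{j+k}$. The coefficients are bounded holomorphic functions of the label $\theta$ in a small complex chart, with the supremum norm. On each monomial $D-L$ acts as $j+k\nu-L$, which has a uniformly bounded inverse because $j+k\nu\ge2\nu>1$. On the ball of radius $\delta$, the map $(D-L)^{-1}\mathcal N$ has size $O(\delta^2)$ and Lipschitz constant $O(\delta)$. For small $\delta$ it has a unique fixed point, and uniqueness makes the solutions agree on overlapping charts of the sphere.

The resulting map $(\ln s,\xi,\theta)\mapsto(y,R,\theta+\hat\theta)$ differs from (7) by $O(\zeta^2)$, together with its derivatives. After shrinking $\delta$, it follows that $(s,v,\theta)$ is a chart for small $s>0$ and $|sv|\le\delta$. This chart covers all points with $z$ and $|R-R_0|$ sufficiently small.

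In the frame $(s\partial_s,\,s^{-1}\partial_v,\,\partial_A)$, the components of $g$ and $\mathcal F$ are analytic in $(\xi,\zeta,\theta)$ and differ from their spherical values by $O(\zeta^2)$. Since $\partial_s$ is null and geodesic, $g_{sv}$ and $g_{sA}$ are independent of $s$. Their limits at $s=0$ are $-\eta$ and $0$, the latter because $g_{sA}=O(s^{2\nu-1})$. Hence
$$g=-2\eta\,ds\,dv+s^2f\,dv^2+2s\,h_A\,dv\,d\theta^A+\gamma_{AB}\,d\theta^Ad\theta^B,\tag{9}$$
where $f-\bar f(\xi)$, $h_A$ and $\gamma_{AB}-\bar R^2\Omega_{AB}$ are convergent series in $(\xi,\zeta)$ divisible by $\zeta^2$. We attach the horizon as $s=0$.

Nonlinear terms begin at order $\zeta^4$. So for $k=2,3$, the terms of order $\xi^0\zeta^k$ follow from (8):
$$\hat R+w=\frac{(k-\varepsilon)\nu}{k\nu-1}\zeta^kY_k,\qquad q=k\hat\theta=\frac{2\nu}{(k\nu-1)R_0}\zeta^k\nabla Y_k.\tag{10}$$
They change $\gamma_{AB}$ by $2R_0(\hat R+w)\Omega_{AB}+2R_0^2\nabla_{(A}\hat\theta_{B)}$. Thus at $\xi=0$,
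$$\gamma_{AB}=R_0^2\Omega_{AB}+\sum_{k=2,3}\frac{4\nu R_0}{k(k\nu-1)}\zeta^k\left[\nabla_A\nabla_BY_k+\tfrac12k(k-\varepsilon)Y_k\Omega_{AB}\right]+O(\zeta^4).\tag{11}$$
By (2), the bracket is the trace-free Hessian of $Y_k$, and *this vanishes for a dipole*.

Let $\bar g$ be the spherical metric in these coordinates. At infinity, $g-\bar g$ begins with $s^{2\nu}$. At a centre it begins with $s^{3\nu}$ and $s^{2\nu+1}$. In each case the lowest exponent is the $\mu$ of the table. Similarly, $\mathcal F$ differs from $\bar{\mathcal F}=\varepsilon m\bar R^{-2}ds\wedge dv$ by terms beginning with $s^{2\nu-1}$.

Both $\bar g$ and $\bar{\mathcal F}$ are analytic at $s=0$ and invariant under $(s,v)\mapsto(-s,-v)$. We join the second patch by $(s',v',\theta')=(-s,-v,\theta)$, which matches the time orientations. By the series expansions, the remainders and their derivatives of the relevant orders vanish at $s=0$ from both sides, giving the stated Hölder classes. Since $g$ is $C^1$ and $\mathcal F$ is continuous, there is no surface layer. This proves Theorem 1.

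We will use three consequences of (9). The function $v$ never decreases along future-directed causal curves, and these cross $s=0$ only in the direction of increasing $\eta s$. The horizon generators are complete, with affine parameter $v$. Finally, $v+\eta s$ has timelike gradient near the horizon, so a causal curve with $s\to0$ and $v$ bounded has an endpoint on it.

## III. Global structure

In this Section and the next, $n\ge2$ and $4HM<1$. Take a contracting patch $\mathcal C$ and an expanding patch $\mathcal C'$ with the same masses. The positions in each are arbitrary. Join them along their cosmological horizons and their $n$ outer horizons, and call the result $\mathcal M$.

Next take copies $\mathcal M_j$, $j\in\mathbb Z$, and join the inner horizons of $\mathcal C_j$ to those of $\mathcal C'_{j+1}$. Call this spacetime $\widetilde{\mathcal M}$, and identify $\mathcal M$ with $\mathcal M_0$. Every join has $\mu>2$, the inner ones having $\mu>3/\sqrt2$. So $\widetilde{\mathcal M}$ is $C^2$, and standard causal theory applies (Hawking and Ellis 1973, Chruściel 2020). In particular, an acausal hypersurface without edge has an open, globally hyperbolic domain of dependence.

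**Theorem 2.** *There is a compact acausal hypersurface $S\subset\mathcal M$, without edge, with the following properties.*

(i) *$S$ is homeomorphic to the connected sum of $n$ copies of $S^2\times S^1$, with electric flux $4\pi m_i$ through the $i$th handle.*

(ii) *Its domain of dependence $\mathcal D$ in $\widetilde{\mathcal M}$ is $\mathcal M$ with a region $\sigma\le\sigma_*(\mathbf x)$ removed from each patch. Here $\sigma_*$ is locally Lipschitz, and $-(1-\alpha)\phi\le\sigma_*\le0$ for some constant $\alpha>0$.*

(iii) *The Cauchy horizon $\partial\mathcal D$ consists of the two graphs $\sigma=\sigma_*$ and a non-empty part of each inner horizon.*

We begin with causal curves in one patch. They satisfy
$$|d\mathbf x|\le\frac{|d\sigma|}{HU^2}.\tag{12}$$
Measure $r$ from the centre of mass and fix $a>\max|\mathbf x_i|$, so that $\phi>M/(r+a)$. For a curve with no endpoint in the patch, two facts follow.

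(A) *If it is past-directed and starts in $\sigma>0$, then $\sigma\to\infty$ and $\mathbf x$ converges, possibly to a centre.* Indeed $U>\sigma$, so (12) bounds the Euclidean length. If $\sigma$ were bounded, then (12) and $U>m_i/r_i$ would bound every $1/r_i$, and there would be an endpoint.

(B) *If it is future-directed and lies in $U\ge\alpha\phi$, then either $\sigma\to-\infty$ and $\mathbf x$ tends to a centre, or $\sigma$ decreases to $0$ and $r\to\infty$.* If $\sigma$ is unbounded, then so is $\phi$, which gives the first case. Otherwise (12) shows that $1/r_i$ and $1/(r+a)$ have bounded variation, so the curve can escape only by $r\to\infty$. Then $\lim\sigma\ge0$, and a positive limit would make the Euclidean length finite.

Near an end, parametrize the curve by $dt=r|d\sigma|/HW^2$, and denote $d/dt$ by a prime. Then
$$|y'|\le1,\qquad R'=(R-m)y'\mp HW^2,\tag{13}$$
with the upper sign for future-directed curves. The function $HR^2-|R-m|$ is positive on $(R_-,R_+)\cup(R_c,\infty)$. Hence:

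(C) *For small $z$, and $R$ in a closed subinterval of this set, $R$ decreases to the future at a rate bounded away from zero.* A curve that tends to an end has $t\to\infty$.

We now construct $S$. Put $b_i=R_+(m_i)$ and $b=R_c(M)$, and define
$$\sigma_1=H\sum_i\frac{b_i^2}{r_i},\qquad \sigma_2=\frac{Hb^2}{r+a},\qquad \sigma_S=\max(\sigma_1,\sigma_2).\tag{14}$$
On the first graph $U=\sum b_i/r_i$, and on the second $U>b/(r+a)$. Each graph therefore has slope strictly less than $HU^2$. By (12), future-directed causal curves cross these graphs, and the graph of $\sigma_S$, only from above to below.

Since $b_i<2m_i$, we have
$$\sum b_i<2M<1/2H<b.\tag{15}$$
So $\sigma_S=\sigma_2$ near infinity, while $\sigma_S=\sigma_1$ near the centres. Also, the future set $\mathcal B=\{\sigma<\sigma_1\}\subset\mathcal C$ has $R<\sum b_i+o(1)$ at large $r$. Its closure therefore misses the cosmological horizon.

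On the graph of $\sigma_S$, each end has $R=R_0+c'z+O(z^2)$. At the $i$th centre $c'=\sum_{j\ne i}b_j/|\mathbf x_i-\mathbf x_j|>0$, and at infinity $c'=-aHb^2<0$. In the corresponding outer or cosmological chart,
$$r(\sigma-\sigma_S)=-\kappa sv-c'z+O(s^{2\nu}),\qquad z\asymp s^\nu,\qquad \nu>1.\tag{16}$$
Thus $v\to0$ on the graph, which closes up on the sphere $s=v=0$.

Let $S$ be the union of the graphs in $\mathcal C$ and $\mathcal C'$ with these $n+1$ spheres. It consists of two copies of $S^3$, each with $n+1$ balls removed, glued orientably along their boundaries. This is the topology in (i), and the flux is read off from $\bar{\mathcal F}$.

Define $\mathcal M^+$ to be the union of $\{\sigma<\sigma_S\}\subset\mathcal C$, $\{\sigma>\sigma_S\}\subset\mathcal C'$, and the halves $v>0$ of the $n+1$ horizons. Define $\mathcal M^-$ by reversing these inequalities. By (16) both sets are open, and they partition $\mathcal M\setminus S$.

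A future-directed causal curve leaving $S$ enters $\mathcal M^+$ at once. On the graphs this was shown above. From a joining sphere the curve enters the quadrant $\eta s\ge0$, $v\ge0$. Near the sphere this quadrant lies in $S\cup\mathcal M^+$, by (16) and the sign of $c'$, and meets $S$ only in the sphere. Likewise past-directed curves enter $\mathcal M^-$. A curve that leaves $\mathcal M$ through an inner horizon never returns. Hence $S$ is acausal.

For (ii), take a point of $\mathcal M^+$ outside the part $\sigma\le0$ of $\mathcal C$. Suppose that a past-inextendible causal curve from it avoids $S$, and so stays in $\mathcal M^+$. It cannot stay on a horizon, since the generators reach $S$. We follow it through three stages.

1. Suppose it is in $\mathcal C$. By (A) and $\sigma<\sigma_S$, it tends to a centre, with $\sigma\to\infty$ and $m_i<R<b_i+O(r)$. By (C), $R\to b_i$. The monotone function $v$ is bounded below by (16). So the curve reaches an outer horizon and passes into $\mathcal C'$.

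2. Suppose it is in $\mathcal C'$. There $\sigma$ decreases along it and $\sigma>\sigma_S>0$. By (B), $r\to\infty$, with $R>b-O(1/r)$. By (C), $R\to b$, and again (16) bounds $v$. So the curve reaches the cosmological horizon and passes into $\mathcal C$.

3. It is now outside $\mathcal B$, and remains so towards the past. Hence $\sigma_1\le\sigma<\sigma_2\le Hb^2/a$. This contradicts $\sigma\to\infty$ in stage 1.

The point therefore lies in $\mathcal D$. By time reversal, $\mathcal D$ contains the $n+1$ horizons and the part $\sigma>0$ of both patches.

Next we show that $\mathcal D$ stays away from $U=0$. Along a past-directed null curve above a Euclidean line with arclength $\ell$,
$$\frac{dU}{d\ell}=\frac{d\phi}{d\ell}+HU^2.\tag{17}$$
Near an end, take the line radially outward. Then $dW/dy=W-\tilde m+HW^2<-m/2$ for small $W$, so a curve starting with small $W$ soon reaches $U=0$.

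In the remaining compact region, use the fact that $\phi$ is harmonic and non-constant. At any point, its first non-constant Taylor term is a harmonic polynomial, and so takes negative values. Hence $\phi$ decreases strictly along some short segment from that point. The solution of (17) on this segment that starts at $U=0$ becomes negative. By continuous dependence, so do solutions with nearby initial data.

By compactness there is an $\alpha>0$ such that every point with $U<\alpha\phi$ has a past-directed null curve ending at $U=0$. Such a curve lies in $\sigma<0$ and misses $S$. Thus $\mathcal C\setminus\mathcal D$ is a closed future set that contains $\{U<\alpha\phi\}$ and lies in $\{\sigma\le0\}$. Its boundary is achronal, and so is a locally Lipschitz graph. The inner horizons, and all points beyond them, lie outside $\mathcal D$, because their complete generators miss $S$. This proves (ii).

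For (iii), take a point of $\mathcal C$ in an inner-horizon chart with $v\le v_0$, where $v_0$ is large and negative. A past-inextendible causal curve from it has $v\le v_0$. While the curve is in the chart, $r=|R-m|/|c+\sigma|$ is bounded below, so it must leave the chart.

It does so at $sv=-\delta$, where $r$ is as small as we please and $R\ge R_-+\kappa\delta/2$. By (C), $R$ then exceeds $(m+R_+)/2$ within a bounded range of $y$. At that point $\sigma>0$, so the curve meets $S$. The part $v<v_0$ of the inner horizon therefore lies in $\partial\mathcal D$, which completes the proof.

## IV. Properties

The spacetime $\mathcal M$ is a source-free cosmos with $n$ Wheeler wormholes, whose metric is (1) on each half. It begins at the $\Im^-$ of $\mathcal C$ and ends at the $\Im^+$ of $\mathcal C'$, each a copy of $S^3$ with $n+1$ punctures. Every point of $\mathcal C'$ can signal to $\Im^+$ along a line of constant $\mathbf x$. No point of $\mathcal B$ can do so, and the future singularity and Cauchy horizon lie in its closure. Weak censorship therefore holds. The interior is described as follows.

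**Theorem 3.** *Every polynomial invariant of the Riemann tensor and $\mathcal F$ is bounded on $\mathcal D$. In each time direction, every causal geodesic of $\mathcal D$ is either complete or reaches $\partial\mathcal D$, where it continues in the $C^2$ spacetime $\widetilde{\mathcal M}$.*

In the orthonormal frame of (1), the components of $\mathcal F$ and of the Riemann tensor are polynomials in $H$, $\partial\phi/U^2$ and $\partial^2\phi/U^3$. Since $|\partial\phi|\le C\phi^2$ and $|\partial^2\phi|\le C\phi^3$, the bound $U\ge\alpha\phi$ gives the first statement.

For the second, suppose that a causal geodesic in $\mathcal D$ has finite future affine length and no future endpoint in $\widetilde{\mathcal M}$. It is not a horizon generator, since these are complete. After passing $S$, it can enter $\mathcal C$ only into $\mathcal B$, from which it cannot return to $\mathcal C'$. So it eventually stays in one patch. Using the contracting orientation of that patch, (A) and (B) leave four cases:

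(a) past-directed, with $\sigma\to\infty$ and $\mathbf x$ tending to a point other than a centre;

(b) past-directed, tending to a centre, with $R>m$;

(c) future-directed, tending to infinity, with $R>m$;

(d) future-directed, tending to a centre, with $R<m$.

In case (a), $N\le U^2E^2$ and (5) give $d\ln E/d\sigma\le-1/U$. Hence $E\le C/\sigma$, and $\lambda=\int d\sigma/HU^2E$ diverges, a contradiction.

In the other cases $t\to\infty$ and $W$ is bounded below. Also $R$ is bounded above. To the future this follows from (C), and to the past a large $R$ would blow up at finite $t$ by (13). Moreover,
$$\left|(\ln|c+\sigma|)'\right|=HW^2/|R-m|$$
is bounded away from zero. At a centre $z=|R-m|/|c+\sigma|$, and at infinity (12) gives $z\le C\sigma$. In all three cases, then, $z$ decays exponentially in $t$.

Put $\Gamma=dt/d\lambda=E/r$. From (3) and (5),
$$y'^2+|\theta'|^2=1-\frac N{W^2\Gamma^2},\qquad (\ln\Gamma)'=-y'\pm HW\left(2-\frac N{W^2\Gamma^2}\right).\tag{18}$$
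Since $(\ln\Gamma)'$ is bounded and $\int dt/\Gamma$ is finite, $\Gamma\to\infty$. Choose $t_j\to\infty$ at which $\Gamma$ attains its running maximum, so that $\Gamma'(t_j)\ge0$.

The rotations and $\partial_y$ are Killing vectors of (3) up to $O(z^2)$. The corresponding momenta $P$ therefore obey $|P'|\le Cz^2\Gamma$. As $z^2$ is integrable in $t$ and $\Gamma(t)\le\Gamma(t_j)$ for $t\le t_j$, it follows that $P/\Gamma\to0$ along $t_j$. Explicitly,
$$W^2\theta'\to0,\qquad HW^2y'\mp(R-m)\to0.$$
On a subsequence, $R$ and $y'$ have limits satisfying
$$y'^2=1,\qquad R-m=\pm y'HR^2,\qquad -y'\pm2HR\ge0.\tag{19}$$
These conditions force $R=R_+$ in case (b), $R=R_c$ in case (c) and $R=R_-$ in case (d), always with $y'=-\varepsilon$.

So at $t_j$ the geodesic lies in the chart (9) of the corresponding horizon, with $s=s_j\to0$, $\xi\to0$ and direction tending to that of $-s\partial_s$. Rescale by $(s,v)\mapsto(s/s_j,\,s_jv)$. This preserves $\bar g$ and replaces $\zeta$ by $s_j^\nu\zeta$. The rescaled metrics therefore converge to $\bar g$ in $C^2$ on $|s|\le2$, $|v|\le\delta/4$.

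On a further subsequence, the initial data converge to those of the radial null geodesic $v=0$ at $s=1$, which crosses $s=0$ transversally. By continuous dependence, our geodesic crosses the horizon for large $j$. This contradicts its staying in one patch. The past direction is treated in the same way, and Theorem 3 follows.

## V. Other charts

We return to the full parameter ranges of the table and ask whether different coordinates could give a smoother extension. Call $Y_2$ the *leading multipole* of a cosmological or outer horizon, and $Y_3$ that of an inner horizon. The leading multipoles are non-zero for generic positions, and always when $n=2$.

**Theorem 4.** *Suppose that the leading multipole is non-zero and that $\mu$ is not an integer. Consider any extension in which an open set of the null geodesics of Section II continues past $s=0$. If $\mu<2$, the extension is not $C^2$. If $\mu>2$, it is not $C^{\mu'}$ for any $\mu'>\mu$.*

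In the coordinates (9), the tidal tensor is
$$\mathrm{Riem}_{sAsB}=-\tfrac12\partial_s^2\gamma_{AB}+\tfrac14\gamma^{CD}\partial_s\gamma_{AC}\,\partial_s\gamma_{BD}.$$
It vanishes for $\bar g$, because $\bar R$ is linear in $s$. By (11), at fixed $v$,
$$\mathrm{Riem}_{sAsB}=-2\nu^2R_0\,s^{k\nu-2}(\nabla_A\nabla_BY_k)^{\text{trace-free}}+o(s^{k\nu-2}),\tag{20}$$
with $k=2$ at the cosmological horizon and $k=3$ at an inner horizon.

For an outer horizon we use $\mathcal F=(HW^2)^{-1}(-\tilde m\,dy+d_\theta w)\wedge\omega$. At either horizon of a centre, this and $g_{sA}=0$ give
$$s\mathcal F_{sA}=\eta\nu(mq_A+\partial_Aw)\tag{21}$$
at order $\xi^0\zeta^2$. By (10), both terms in the bracket are positive multiples of $\zeta^2\partial_AY_2$. The Einstein equations give $\mathrm{Ric}_{sA}=2\eta\mathcal F_{sv}\mathcal F_{sA}$ to leading order. This has exact order $s^{2\nu-1}$ wherever $\nabla Y_2\ne0$.

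The connection of (9) is continuous, so parallel frames along these geodesics have limits at $s=0$. Parallel vectors orthogonal to $\partial_s$ are combinations of $\partial_A$ and $\partial_s$. The latter does not contribute to (20), and contributes only $\mathrm{Ric}_{ss}=O(s^{4\nu-2})$ in the outer case. Hence, for a dense open set of $\theta$, some parallel-frame curvature component has exact order $s^{\mu-2}$.

For $\mu<2$ this component is unbounded, which excludes a $C^2$ extension. In a $C^{\mu'}$ extension with $\mu'>\mu>2$, it would be a $C^{\mu'-2}$ function of $s$. Taylor's theorem would then give it either integer order or size $O(s^{\mu'-2})$. Neither is the case, and Theorem 4 is proved.

Consequently, when $Y_3\ne0$ and $4Hm_i<3$, the tidal curvature at an inner horizon diverges precisely if $4Hm_i>5/4$. Brill *et al* (1994) inferred a divergence from the second derivative of the dipole term in the angular metric $W^2d\Omega^2$. That term is the first expression in (10). It is cancelled in (11) by the angular displacement $\hat\theta$ of the rays.

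The cancellation has a simple explanation. The trace of the tidal tensor is $\mathrm{Ric}_{ss}$, which is quadratic in $\mathcal F_{sA}$, and the sphere carries no trace-free tensor harmonic of degree one. The dipole survives in the Maxwell field (21), which is continuous but generically not Lipschitz at an inner horizon.

Theorem 4 also limits the smoothness of $\mathcal M$. The convex hull of the centres has at least two vertices, and the dipole is non-zero at each vertex. The lightest vertex has $4Hm_i<1/2$, so its outer horizon has $3<\mu<1+2\sqrt2$. For $n\ge2$, therefore, no choice of charts makes the cosmos $C^4$.

## VI. Conclusion

The Wheeler wormhole cosmos of Brill and Hayward, with charge equal to mass, is the case $n=1$ of an explicit family with any number of handles and no symmetry imposed. The familiar features of the spherical solution persist: a compact Cauchy surface, de Sitter-like past and future infinities, a hidden singularity, and a Cauchy horizon with continuous curvature. Analyticity at the horizons is lost, and Theorems 1 and 4 give the differentiability that replaces it.

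These solutions are special, so their $C^2$ Cauchy horizons do not contradict strong cosmic censorship as a statement about generic data. We have not treated the end at infinity when $4HM\ge1$, nor shown that $\widetilde{\mathcal M}$ is maximal beyond the Cauchy horizon.
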